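\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BP}{\mathit{BP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Coherences on $\BP$ without Gamma cohomology]{Coherences on the
Brown--Peterson spectrum\\ without Gamma cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Richter's theorem that the Brown--Peterson
spectrum at a prime $p$ has a $(2p^2+2p-2)$--stage structure. An
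obstruction cocycle is read as an $E_\infty$--structure on a space with
two homotopy groups. In the relevant range the $k$--invariant of the
associated spectrum is zero, and this makes the cocycle a coboundary. The
argument is the same at all primes and uses no Gamma cohomology.
\end{abstract}

\maketitle

\section{Introduction}

The obstruction theories of Goerss--Hopkins \cite{GH} and Robinson
\cite{Ro} produce $E_\infty$--structures most readily on ring spectra
whose cooperations are \'etale. The Brown--Peterson spectrum $\BP$ has
polynomial cooperations, and its multiplication is only partly coherent.
Basterra and Mandell \cite{BM4} showed that it is an $E_4$ ring spectrum.
Lawson \cite{La} at the prime $2$ and Senger \cite{Se} at odd primes
showed that it is not an $E_\infty$ ring spectrum, which answered a
question of May.

Robinson measures partial coherence by \emph{$n$--stage structures}. On
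this scale there is a lower bound which grows with the prime.

\begin{thm}[Richter {\cite[Theorem 1.1]{Ri}}]\label{thm:main}
For every prime $p$, the usual multiplication on $\BP$ extends to a
$(2p^2+2p-2)$--stage structure.
\end{thm}

The proof in \cite{Ri} is the only one we know of. It starts from
Robinson's theorem \cite{Ro}, which uses the homology of tree spaces and
the Lie representations to place the obstructions in Gamma cohomology.
These groups are then reached through a universal coefficient spectral
sequence, the splitting and base change theorems of Robinson--Whitehouse
\cite{RW}, the comparison theorem of Pirashvili--Richter \cite{PR}, the
calculation of Richter--Robinson \cite{RR}, and Kochman's basis for the
torsion in $H\Z_*H\Z$ \cite{Ko}.

We use none of these results. Extending an operad action over one more
skeleton meets an ordinary obstruction cocycle, and we work with this
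cocycle as it stands. It amounts to an $E_\infty$--structure on a space
$\Lambda\times K(\BP_*,n)$, where $\Lambda$ is the monoid of monomials in
the elements $1+t_i$ of $\BP_*\BP$. The associated spectrum has two
homotopy groups. If it splits, the cocycle is a coboundary. It does split
in the range we need, because an admissible Steenrod monomial which begins
with a Bockstein and has a second one in its interior has degree at least
\[
 |\beta P^{p+1}\beta P^1| = 2p^2+2p-2 .
\]
Besides elementary homotopy theory we quote three classical facts: the
structure of $\BP_*\BP$, the group completion of $E_\infty$--spaces, and
the Cartan--Serre basis for $H^*(H\Z;\F_p)$.

Several of the ideas have earlier sources. The operad and the plan of
proceeding by skeleta are Robinson's, and he draws the parallel with
Eilenberg's obstruction theory in \cite{Ro2}. The link between derivations
of an operad and the cohomology of its algebras goes back to Rezk
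\cite{Re}. That $H\Z$ governs the cohomology of a polynomial algebra was
found by Richter and Robinson \cite{RR}, and that this yields the bound is
Richter's observation \cite{Ri}. Proposition~\ref{prop:vanish} is an
elementary counterpart of the result of \cite{RR}, and of the description
of the cotangent complex of $\Sigma^\infty X_+$ by Basterra and Mandell
\cite{BM}. What we add is the direct passage from the obstruction cocycle
to a $k$--invariant.

We recall stage structures in Section~\ref{sec:stage} and write down the
obstruction cocycle in Section~\ref{sec:obs}. The main step is in
Section~\ref{sec:loop}, and Theorem~\ref{thm:main} is proved in
Section~\ref{sec:bp}.

\section{Some background on stage structures}\label{sec:stage}

Spectra are $S$--modules \cite{EKMM}, and we fix a cofibrant model of
$\BP$. Operads are operads of simplicial sets. As in \cite{Ri}, they have
no operations of arity zero.

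Robinson's $E_\infty$--operad is
\[
 \cB(m)=E\Sigma_m\times T_m, \qquad m\geq 1 .
\]
The first factor is the Barratt--Eccles operad. A $k$--simplex of
$E\Sigma_m$ is a list of $k+1$ linear orders on $\{1,\dots,m\}$, and
composition substitutes orders into one another. The second factor is the
space of rooted trees with leaves $1,\dots,m$ and at least two inputs at
each vertex. Internal edges have lengths in $[0,1]$, and an edge of length
$0$ is contracted. Composition grafts trees and gives the new edge length
$1$. We triangulate the cubes of $T_m$ as powers of $\Delta^1$, so that a
length is a simplex of $\Delta^1$. The space $\cB(1)$ consists of the
identity, and $T_m$ has dimension $m-2$ for $m\geq2$.

\begin{defn}[{\cite[5.3]{Ro}, \cite[Definition 3.1]{Ri}}]
Let $\nabla^n\cB(m)$ be the product of the $(n-m)$--skeleton of
$E\Sigma_m$ with $T_m$. An \emph{$n$--stage structure} on a spectrum $E$
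is a collection of maps
\[
 |\nabla^n\cB(m)|_+\wedge_{\Sigma_m}E^{\wedge m}\longrightarrow E
\]
which obey the axioms of an operad action wherever these make sense.
\end{defn}

Let $\cB^k\subset\cB$ be the suboperad generated by the $k$--skeleta of
the $\cB(m)$, and let $\cB^{-1}$ consist of the identity alone. For
$n\geq2$ the dimension of $\nabla^n\cB(m)$ is at most $n-2$. Therefore
\begin{equation}\label{eq:restrict}
 \text{an action of $\cB^{n-2}$ restricts to an $n$--stage structure.}
\end{equation}

A simplex of $\cB(m)$, $m\geq2$, is \emph{decomposable} if, up to a
permutation of the inputs, it is a composite $b\circ_i b'$ of simplices of
arity at least two. A nondegenerate indecomposable $k$--simplex will be
called a \emph{$k$--cell}. Trees enter the proof only through the
following lemma.

\begin{lem}\label{lem:free}
\leavevmode
\begin{enumerate}
\item[(a)] In each simplicial degree, $\cB$ is the free operad on its
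indecomposable simplices.
\item[(b)] Extending a map of operads $\phi\colon\cB^{k-1}\to\cO$ to
$\cB^k$ is the same as extending $\phi|_{\partial b}$ over $\Delta^k$ for
one $b$ in each orbit of $k$--cells under the symmetric groups.
\end{enumerate}
\end{lem}

\begin{proof}
A simplex of $\cB(m)$ consists of a list of orders and a tree. Call an
internal edge a \emph{seam} if its length is constantly $1$ and the leaves
above it form an interval in each of the orders. A simplex can be written
as a composite along an edge exactly if that edge is a seam, and the two
factors are then unique. The seams of $b\circ_i b'$ are the new edge
together with the seams of $b$ and $b'$. So cutting along all seams gives
the unique factorization into indecomposables. This is (a).

Faces and degeneracies of composites are composites, so a simplex is
indecomposable if and only if its degeneracies are. It follows that in
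each degree $\cB^k$ is free on the cells of dimension at most $k$ and
their iterated degeneracies. The symmetric groups permute the cells
freely. Hence the choices in (b) determine an extension of $\phi$ in each
degree. It commutes with the simplicial operators, since it does so on
generators.
\end{proof}

\section{How the obstructions arise}\label{sec:obs}

Put $R=\BP_*$ and $A=\BP_*\BP$, and let $\eps\colon A\to R$ be the
augmentation. We recall from \cite[II.16, III.13]{Ad} that $\BP$ is
homotopy commutative and associative, that
\[
 R=\Z_{(p)}[v_1,v_2,\dots],\qquad A=R[t_1,t_2,\dots],\qquad \eps(t_i)=0,
\]
with all generators in even degrees, and that, $A$ being free over $R$,
the Kronecker pairing identifies $\BP^*(\BP^{\wedge m})$ with the graded
$R$--dual of $A^{\otimes m}$. Tensor products are taken over $R$.

Let $\cO(m)$ be the component of the iterated product $\mu_m$ in the
singular complex of $\mathrm{Map}(\BP^{\wedge m},\BP)$. These components
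form an operad $\cO$. A map $\cB^k\to\cO$ is an action of $\cB^k$ on $\BP$
which refines the usual multiplication. For $j\geq1$ we have
\begin{equation}\label{eq:pi}
 \pi_j\cO(m)=\{R\text{--linear maps }A^{\otimes m}\to R
 \text{ which raise degree by }j\}.
\end{equation}
This is zero for odd $j$. In particular $\cO(m)$ is simply connected, and
we can ignore basepoints.

For maps $f\colon S^j\to\cO(m)$ and $g\colon S^j\to\cO(m')$, the pointwise
composite $f\circ_i g$ has class $[f]\circ_i\mu_{m'}+\mu_m\circ_i[g]$,
because $\pi_j$ of a product is a direct sum. In terms of \eqref{eq:pi}
this says
\begin{equation}\label{eq:leibniz}
 [f\circ_i g](x,y,z)=[f](x,\bar y,z)+\eps(\bar x\bar z)\,[g](y).
\end{equation}
Here $x,y,z$ are strings of $i-1$, $m'$ and $m-i$ elements of $A$, and a
bar denotes the product of the entries of a string.

A change of basis removes the factor $\eps(\bar x\bar z)$. Let
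$\Lambda\subset A$ be the free commutative monoid on the elements $1+t_i$.
If we forget the grading, then $\Lambda$ is an $R$--basis of $A$, and
$\eps$ is equal to $1$ on it. So an $R$--linear map $A^{\otimes m}\to R$
is just a function $\Lambda^m\to R$. We regard $\Lambda$ as a discrete
$\cB$--algebra, in which every operation acts by multiplication. From now
on all cochains are normalized and have values in the abelian group $R$.

\begin{defn}
Let $Y$ be a simplicial set with an action of $\cB$. A \emph{derivation}
of degree $k$ on $Y$ is a family $f$ of $\Sigma_m$--invariant
$k$--cochains on $\cB(m)\times Y^m$, $m\geq1$, such that
\begin{equation}\label{eq:der}
 f(b\circ_i b';x,y,z)=f(b;x,b'\cdot y,z)+f(b';y)
\end{equation}
for all $k$--simplices $b,b'$ of $\cB$ and all strings $x,y,z$ of
$k$--simplices of $Y$ of the appropriate lengths. Derivations form a
complex $D^*(Y)$ under the usual coboundary $\delta$.
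\end{defn}

A derivation vanishes in arity one, and \eqref{eq:der} expresses $f(b;y)$
as a sum with one term for each indecomposable factor of $b$. If $(b;y)$
is degenerate, then so is the argument of each term. Thus by
Lemma~\ref{lem:free}(a), a derivation is \emph{freely determined} by its
values on the nondegenerate simplices $(b;y)$ with $b$ indecomposable,
subject only to invariance.

\begin{prop}\label{prop:obs}
Let $j\geq2$ and suppose that $H^{j+1}(D^*(\Lambda))=0$. If there is a map
of operads $\phi\colon\cB^j\to\cO$, then there is one $\cB^{j+1}\to\cO$.
\end{prop}

\begin{proof}
We use the classical obstruction and difference cochains
\cite[V.5]{Wh}, one arity at a time. The obstruction cocycle $c(\phi)$
sends a $(j+1)$--simplex $b$ of $\cB(m)$ to the class of
$\phi|_{\partial b}$ in $\pi_j\cO(m)$. If $\phi'$ agrees with $\phi$ on
$\cB^{j-1}$, the difference cochain $d(\phi,\phi')$ sends a $j$--simplex
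$b$ to the class of the sphere formed by $\phi(b)$ and $\phi'(b)$. They
are related by
\[
 \delta d(\phi,\phi')=c(\phi)-c(\phi').
\]
In both cases the sphere assigned to $b\circ_i b'$ is the pointwise
composite of the spheres assigned to $b$ and $b'$. So by
\eqref{eq:leibniz} both cochains are derivations on $\Lambda$.

By hypothesis $c(\phi)=\delta d$ for some $d\in D^j(\Lambda)$. View each
$d(b;-)$ as an $R$--linear map $A^{\otimes m}\to R$, and replace it by its
homogeneous component of degree $j$. The result is again a derivation,
because the product of $A$ and $\eps$ preserve degrees. Its coboundary is
still $c(\phi)$. So we may assume that $d$ has values in the groups
$\pi_j\cO(m)$.

By Lemma~\ref{lem:free}(b) we can change $\phi$ on the $j$--cells,
relative to their boundaries, to obtain $\phi'\colon\cB^j\to\cO$ with
$d(\phi,\phi')=d$ on every $j$--cell. Both sides are derivations, so they
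agree everywhere. Hence $c(\phi')=0$, and $\phi'$ extends to $\cB^{j+1}$
by Lemma~\ref{lem:free}(b).
\end{proof}

\section{Cocycles and infinite loop spaces}\label{sec:loop}

We first note that a cocycle can be tested on any model of $\Lambda$.

\begin{lem}\label{lem:inv}
If $\pi\colon Y\to\Lambda$ is a map of $\cB$--algebras and a weak
equivalence, then $\pi^*\colon D^*(\Lambda)\to D^*(Y)$ is an isomorphism
on cohomology.
\end{lem}

\begin{proof}
Let $F_m\subset D^*(Y)$ consist of the derivations which vanish in arities
below $m$, and let $\partial\cB(m)\subset\cB(m)$ be the subspace of
decomposable simplices. Since derivations are freely determined on
indecomposables, $D^*(Y)$ is the limit of the tower of surjections
$D^*(Y)/F_m$, and for $m\geq2$
\[
 F_m/F_{m+1}\cong
 C^*\bigl(\cB(m)\times_{\Sigma_m}Y^m,\
 \partial\cB(m)\times_{\Sigma_m}Y^m;R\bigr).
\]
As $\Sigma_m$ acts freely on $\cB(m)$, the map $\pi$ induces a cohomology
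isomorphism on each of these quotients. The five lemma and the Milnor
sequence give the claim.
\end{proof}

A $\cB$--algebra $X$ is an $E_\infty$--space without a specified unit. We
use the usual homotopy theory of such algebras, in which weak equivalences
and fibrations are those of the underlying simplicial sets. Up to
equivalence it does not depend on the choice of $E_\infty$--operad
\cite{BeM}. In particular $\Omega^\infty$ takes spectra to
$\cB$--algebras. The group completion theorem \cite[Theorem 2.3]{Ma},
applied to $X$ with a disjoint unit adjoined, reads as follows.

\begin{thm}[May]\label{thm:may}
For a $\cB$--algebra $X$ there are a connective spectrum $Z$ and a
morphism $X\to\Omega^\infty Z$ in the homotopy category of
$\cB$--algebras which identifies $\pi_0Z$ with the Grothendieck group of
$\pi_0X$, and $H_*(\Omega^\infty Z)$ with the localization
$H_*(X)[(\pi_0X)^{-1}]$.
\end{thm}

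The extra unit affects neither the Grothendieck group nor the
localization. We can now carry out the main step.

\begin{prop}\label{prop:vanish}
Let $n\geq2$. If $H^{n+1}(H\Z;R)=0$, then $H^n(D^*(\Lambda))=0$.
\end{prop}

\begin{proof}
Let $K=K(R,n)$ be the standard simplicial abelian group, so that
simplicial maps to $K$ are the same as $n$--cocycles. A cocycle
$c\in D^n(\Lambda)$ is then a family of maps $\cB(m)\times\Lambda^m\to K$.
Equation \eqref{eq:der} says precisely that
\begin{equation}\label{eq:twist}
 b\cdot\bigl((\lambda_1,a_1),\dots,(\lambda_m,a_m)\bigr)=
 \bigl(\lambda_1\cdots\lambda_m,\
 c(b;\lambda_1,\dots,\lambda_m)+a_1+\dots+a_m\bigr)
\end{equation}
is an action of $\cB$ on $X=\Lambda\times K$.

Apply Theorem~\ref{thm:may} to $X$. The Grothendieck group $G$ of
$\Lambda$ is free abelian. Since $K$ has only one vertex, multiplication
by $(\lambda',0)$, using any vertex of $\cB(2)$, maps $\{\lambda\}\times K$
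to $\{\lambda\lambda'\}\times K$ by the identity of $K$. So the
localization of $H_*(X)$ is $\Z[G]\otimes H_*(K)$. Each component of $X$
therefore maps to a component of $\Omega^\infty Z$ by a homology
isomorphism. Both components are simple spaces, so this is a weak
equivalence. Thus $Z$ has just two homotopy groups, $\pi_0Z=G$ and
$\pi_nZ=R$, and its $k$--invariant lies in
\[
 H^{n+1}(HG;R)=\prod_i H^{n+1}(H\Z;R)=0 .
\]
Hence $Z\simeq HG\vee\Sigma^nHR$. Projecting to the second summand gives a
morphism of $\cB$--algebras $X\to\Omega^\infty\Sigma^nHR$ which is a weak
equivalence on each component of $X$.

Let $Y$ be a cofibrant model for its homotopy fibre over zero, formed in
$\cB$--algebras. Since $X$ is a Kan complex, the morphism $Y\to X$ is
represented by an actual map of $\cB$--algebras
\[
 (\pi,s)\colon Y\longrightarrow\Lambda\times K .
\]
Over each component of $X$ the space $Y$ is contractible, so $\pi$ is a
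weak equivalence.

For a cochain $u$ on $Y$ put
\[
 \langle u\rangle(b;y_1,\dots,y_m)
 =u\bigl(b\cdot(y_1,\dots,y_m)\bigr)-u(y_1)-\dots-u(y_m).
\]
This is a derivation, and
$\delta\langle u\rangle=\langle\delta u\rangle$. By \eqref{eq:twist}, the
$n$--cocycle $s$ satisfies $\langle s\rangle=\pi^*c$. The components of
$Y$ are contractible, so $s=\delta u$ for some $u$, and
$\pi^*c=\delta\langle u\rangle$. By Lemma~\ref{lem:inv}, $c$ is a
coboundary.
\end{proof}

\section{The estimate for $\BP$}\label{sec:bp}

Write $N=2p^2+2p-2$.

\subsection{The cohomology of $H\Z$ in low even degrees}

By Cartan \cite{Ca} and Serre \cite{Sr}, $H^*(H\Z;\F_p)$ has a basis
consisting of the fundamental class and its images under the admissible
monomials which do not end in a Bockstein,
\[
 \beta^{e_0}P^{s_1}\beta^{e_1}\cdots\beta^{e_{k-1}}P^{s_k},
 \qquad e_i\in\{0,1\},\quad s_k\geq1,\quad
 s_i\geq ps_{i+1}+e_i\ \ (1\leq i<k).
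\]
Here $|\beta|=1$ and $|P^s|=2s(p-1)$. This includes $p=2$, if we read
$\beta=\mathrm{Sq}^1$ and $P^s=\mathrm{Sq}^{2s}$.

\begin{lem}\label{lem:steenrod}
If $\ell$ is even and $0<\ell<N$, then $H^\ell(H\Z;R)=0$.
\end{lem}

\begin{proof}
Suppose that a basis monomial of even degree has $e_0=1$. Then $e_i=1$ for
some $i$ with $1\leq i<k$. This forces $s_i\geq p+1$, so the degree is at
least $2+(p+2)(2p-2)=N$.

Hence all basis monomials of degree $\ell$ have $e_0=0$, and $\beta$ sends
them to distinct basis monomials. So $\beta$ is injective on
$H^\ell(H\Z;\F_p)$. Since $\beta$ annihilates the subgroup
$H^\ell(H\Z;\Z_{(p)})/p$, this subgroup is zero. As $H\Z$ is of finite
type, Nakayama's lemma gives $H^\ell(H\Z;\Z_{(p)})=0$. Finally $R$ is free
over $\Z_{(p)}$, so
$H^\ell(H\Z;R)=H^\ell(H\Z;\Z_{(p)})\otimes_{\Z_{(p)}} R=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The spaces $\cO(m)$ are nonempty and connected, so Lemma~\ref{lem:free}(b)
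provides a map of operads $\cB^1\to\cO$. Suppose that we have a map
$\cB^j\to\cO$ with $1\leq j\leq N-3$.

If $j$ is odd, then $\pi_j\cO(m)=0$ for all $m$, and the map extends to
$\cB^{j+1}$ by Lemma~\ref{lem:free}(b). If $j$ is even, then
$H^{j+2}(H\Z;R)=0$ by Lemma~\ref{lem:steenrod}. So
$H^{j+1}(D^*(\Lambda))=0$ by Proposition~\ref{prop:vanish}, and
Proposition~\ref{prop:obs} gives a map $\cB^{j+1}\to\cO$.

By induction $\cB^{N-2}$ acts on $\BP$, refining the usual multiplication.
By \eqref{eq:restrict} this action restricts to an $N$--stage structure.
\qed

\begin{rem}
The induction stops at the class $\beta P^{p+1}\beta P^1$, which plays the
part of Kochman's class $P(1,2)$ in \cite{Ri}. The argument does not
decide whether $\BP$ has an $(N+1)$--stage structure.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ad} J.\,F. Adams, \emph{Stable homotopy and generalised
homology}, University of Chicago Press, 1974.

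\bibitem{BM} M. Basterra, M.\,A. Mandell, \emph{Homology and cohomology of
$E_\infty$ ring spectra}, Math. Z. 249 (2005), 903--944.

\bibitem{BM4} M. Basterra, M.\,A. Mandell, \emph{The multiplication on
$BP$}, J. Topol. 6 (2013), 285--310.

\bibitem{BeM} C. Berger, I. Moerdijk, \emph{Axiomatic homotopy theory for
operads}, Comment. Math. Helv. 78 (2003), 805--831.

\bibitem{Ca} H. Cartan, \emph{Sur l'it\'eration des op\'erations de
Steenrod}, Comment. Math. Helv. 29 (1955), 40--58.

\bibitem{EKMM} A.\,D. Elmendorf, I. Kriz, M.\,A. Mandell, J.\,P. May,
\emph{Rings, modules, and algebras in stable homotopy theory}, Math.
Surveys Monogr. 47, Amer. Math. Soc., 1997.

\bibitem{GH} P.\,G. Goerss, M.\,J. Hopkins, \emph{Moduli spaces of
commutative ring spectra}, in: Structured ring spectra, London Math. Soc.
Lecture Note Ser. 315 (2004), 151--200.

\bibitem{Ko} S.\,O. Kochman, \emph{Integral cohomology operations}, in:
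Current trends in algebraic topology, Part 1, CMS Conf. Proc. 2 (1982),
437--478.

\bibitem{La} T. Lawson, \emph{Secondary power operations and the
Brown--Peterson spectrum at the prime $2$}, Ann. of Math. 188 (2018),
513--576.

\bibitem{Ma} J.\,P. May, \emph{$E_\infty$ spaces, group completions, and
permutative categories}, in: New developments in topology, London Math.
Soc. Lecture Note Ser. 11 (1974), 61--93.

\bibitem{PR} T. Pirashvili, B. Richter, \emph{Robinson--Whitehouse complex
and stable homotopy}, Topology 39 (2000), 525--530.

\bibitem{Re} C. Rezk, \emph{Spaces of algebra structures and cohomology of
operads}, PhD thesis, MIT, 1996.

\bibitem{Ri} B. Richter, \emph{A lower bound for coherences on the
Brown--Peterson spectrum}, Algebr. Geom. Topol. 6 (2006), 287--308.

\bibitem{RR} B. Richter, A. Robinson, \emph{Gamma homology of group
algebras and of polynomial algebras}, Contemp. Math. 346 (2004), 453--461.

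\bibitem{Ro} A. Robinson, \emph{Gamma homology, Lie representations and
$E_\infty$ multiplications}, Invent. Math. 152 (2003), 331--348.

\bibitem{Ro2} A. Robinson, \emph{$E_\infty$ obstruction theory},
arXiv:1301.1572.

\bibitem{RW} A. Robinson, S. Whitehouse, \emph{Operads and
$\Gamma$--homology of commutative rings}, Math. Proc. Cambridge Philos.
Soc. 132 (2002), 197--234.

\bibitem{Se} A. Senger, \emph{The Brown--Peterson spectrum is not
$\mathbb{E}_{2(p^2+2)}$ at odd primes}, arXiv:1710.09822.

\bibitem{Sr} J.-P. Serre, \emph{Cohomologie modulo $2$ des complexes
d'Eilenberg--MacLane}, Comment. Math. Helv. 27 (1953), 198--232.

\bibitem{Wh} G.\,W. Whitehead, \emph{Elements of homotopy theory}, Grad.
Texts in Math. 61, Springer, 1978.

\end{thebibliography}

\end{document}
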